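# Bounded simplicity of groups acting on trees: the sharp constant, and a criterion without independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gismatullin proved that the type-preserving automorphism group of a biregular tree is 8-boundedly simple. We show that the optimal constant is 4. The upper bound 4 holds for every group in Tits' simplicity theorem that is boundedly simple at all. On locally finite trees we then remove Tits' independence property. A geometrically dense simple group, not necessarily closed, in which a nontrivial element fixes a half-tree is boundedly simple if and only if its closure is 2-transitive on the boundary. We deduce that topologically simple, closed, boundary-2-transitive groups with such an element are abstractly simple.

## 1. Introduction

For a nontrivial element $g$ of a group $S$, let $\|h\|_g$ be the least number of conjugates of $g^{\pm1}$ whose product is $h$, or $\infty$ if there is no such product. Put
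$$w(g)=\sup_{h\in S}\|h\|_g,\qquad w(S)=\sup_{g\ne1}w(g).$$
The group is *$N$-boundedly simple* if $w(S)\le N$. It is *boundedly simple* (or *uniformly simple*) if $w(S)<\infty$.

A group $G\le\operatorname{Aut}(T)$ is *geometrically dense* if it preserves no proper nonempty subtree and fixes no end of the tree $T$. **Throughout, every vertex of $T$ has degree at least 3.** This loses nothing: apart from a point, an edge and a line, a tree with a geometrically dense action is a subdivision of such a tree.

We write $G_Y$ for the pointwise stabilizer of $Y$, and $G^+$ for the subgroup generated by the pointwise stabilizers of edges. For the biregular tree $T_{n,m}$, the group $\operatorname{Aut}^+(T_{n,m})$ consists of the automorphisms preserving the two types of vertices. We use three properties of $G$.

* $G$ has Tits' *property (P)* if, for every finite or infinite path $L$, the group $G_L$ is the full direct product of the groups it induces on the fibres of the projection $T\to L$.
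* $G$ is *micro-supported* if some nontrivial element fixes a half-tree pointwise.
* $G$ is *locally $\infty$-transitive* if each vertex stabilizer $G_v$ is transitive on each sphere about $v$. For locally finite $T$, this holds if and only if the closure $\overline G$ is 2-transitive on $\partial T$ [BM, Lemma 3.1.1].

### Previous results

Tits [T, 4.5] proved that $G^+$ is simple or trivial if $G$ is geometrically dense and has (P). Gismatullin [G] proved
$$w(\operatorname{Aut}^+(T_{n,m}))\le 8$$
for all cardinals $n,m\ge3$, and wrote that he did not expect this to be sharp. He also showed that these are the only geometrically dense, boundedly simple groups $G^+$ with $G$ the full automorphism group of a vertex-coloured tree. To our knowledge 8 is the best bound in the literature. Gal and Gismatullin [GG] obtained the bound 9 for Neretin-type groups, which act on $\partial T$ rather than on $T$.

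Iozzi, Pagliantini and Sisto [IPS] constructed quasimorphisms which show that local $\infty$-transitivity is *necessary* for a geometrically dense group to be boundedly simple. Simplicity theorems under weakenings of (P) were proved by Banks, Elder and Willis [BEW] and by Le Boudec [LB]. For closed, geometrically dense, micro-supported groups, Möller and Vonk [MV] proved a topological simplicity theorem. These simplicity theorems do not bound $w$.

### New results

**Theorem A.** *Let $T$ have arbitrary degrees. Let $G\le \operatorname{Aut}(T)$ be geometrically dense with property (P), and suppose $S=G^+\ne1$.*

1. *$S$ is boundedly simple if and only if every $G_v$ is 2-transitive on the neighbours of $v$.*
2. *In that case $C_1C_2C_3C_4\supseteq S\setminus\{1\}$ for any four nontrivial conjugacy classes $C_i$ of $S$. In particular $w(S)\le4$.*
3. *The bound is sharp: $w(\operatorname{Aut}^+(T_{n,m}))=4$ for all cardinals $n,m\ge3$. Moreover, $w(H)\ge4$ for every geometrically dense group $H$ on a locally finite tree.*

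Thus on a locally finite tree, every one of Tits' simple groups has $w=4$ or $w=\infty$. For the full group we also compute $w(g)$ for every $g$.

**Theorem B.** *Let $3\le n,m<\infty$ and $1\ne g\in\operatorname{Aut}^+(T_{n,m})$. If $g$ is hyperbolic, then $w(g)=2$. If $g$ is elliptic, consider the vertices fixed by $g$ that have a neighbour moved by $g$. Then $w(g)=3$ if both types occur among these vertices, and $w(g)=4$ otherwise.*

The next theorem assumes neither an independence property nor closedness.

**Theorem C.** *Let $T$ be locally finite, and let $G\le\operatorname{Aut}(T)$ be geometrically dense and micro-supported. Then $G$ has a smallest nontrivial normal subgroup $S$, which is simple, and the following are equivalent:*

1. *$S$ is boundedly simple;*
2. *every quasimorphism $S\to\mathbb R$ is bounded;*
3. *$G$ is locally $\infty$-transitive.*

The existence and simplicity of $S$ follow from standard arguments (compare [LB, §4]), and (2)$\Rightarrow$(3) is due to [IPS]. The new implication is (3)$\Rightarrow$(1). It applies, for instance, to Le Boudec's groups $G(F,F')$ with $F'$ 2-transitive, and to the locally $\infty$-transitive groups among the simple groups of [BEW].

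**Theorem D.** *Let $T$ be locally finite, and let $G\le\operatorname{Aut}(T)$ be closed and geometrically dense.*

1. *$G$ is boundedly simple if and only if it is abstractly simple and 2-transitive on $\partial T$.*
2. *If $G$ is topologically simple, 2-transitive on $\partial T$ and micro-supported, then it is boundedly simple. In particular it is abstractly simple.*

Reid [R] proved that a closed boundary-2-transitive group with no open prosoluble subgroup is micro-supported. So every such group that is topologically simple is boundedly simple.

The bounds obtained in Theorems C and D depend on the group. We do not know whether micro-support can be omitted from D(2).

## 2. Preliminaries

From now on, paths are finite, oriented and without backtracking. For an oriented edge $(x,y)$, the *half-tree* $T(x,y)$ consists of the vertices closer to $y$ than to $x$. The complement $A^c$ of a half-tree $A$ is a half-tree. For a path $p=(x_0,\dots,x_n)$ with $n\ge1$, put
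$$p^-=T(x_1,x_0),\qquad p^+=T(x_{n-1},x_n).$$
We write $[a,b]=aba^{-1}b^{-1}$, and $g^S$ for the set of $S$-conjugates of $g$.

Since all degrees are at least 3, $G$ is locally $\infty$-transitive if and only if $G_p$ is transitive on the forward extensions of $p$ by one edge, for every path $p$ of positive length. Such a group is transitive on the paths of a given length whose origin has a given type.

A type-preserving automorphism $g$ is elliptic or hyperbolic, with even translation length $\ell(g)$. Let $\operatorname{Min}(g)$ be its fixed tree or its axis. We use these standard facts [S; CM, §1].

* **(F1)** If $gx\ne x$ and the geodesics from $x$ to $gx$ and to $g^{-1}x$ start with different edges, then $g$ is hyperbolic, $x$ is on its axis, and $\ell(g)=d(x,gx)$.
* **(F2)** If $\operatorname{Min}(g)$ and $\operatorname{Min}(h)$ are at distance $d>0$, then $\ell(gh)=\ell(g)+\ell(h)+2d$.
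* **(F3)** An end fixed by $g$ is an end of $\operatorname{Min}(g)$.
* **(F4)** If $g$ is hyperbolic with axis in $A^c$, the half-trees $g^iA$ project to distinct single vertices of the axis. Hence they are pairwise disjoint, and any finitely many of them lie in a common half-tree.

We also use the following.

* **(F5)** A nontrivial normal subgroup of a geometrically dense group is geometrically dense [T, 4.4]. If $H$ is geometrically dense, every half-tree contains the axis of a hyperbolic element of $H$ [T, proof of 4.5], and $H$ can map any half-tree $A$ into any half-tree $B$.

For the last assertion, take hyperbolic $s,t\in H$ with axes in $A^c$ and $B$ respectively. By (F4), the repelling end of $t$ is not an end of $s^iA$ for some $i$. Then $t^js^iA\subset B$ for large $j$.

**Lemma 2.1.** *Let $S$ be geometrically dense. If $S$ is boundedly simple, then all its quasimorphisms are bounded. If all its quasimorphisms are bounded, then it is locally $\infty$-transitive.*

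*Proof.* A quasimorphism is bounded on each conjugacy class, which gives the first statement. The second follows from [IPS, Theorem 1]. For a minimal action on a tree with all degrees at least 3, that theorem gives three alternatives: the group is transitive on the paths of each given length and type of origin; it fixes an end; or it has infinitely many quasimorphisms with linearly independent classes in $H_b^2$. ∎

An *exit* of a type-preserving $g\ne1$ is an oriented edge $(x,y)$ with $x\in\operatorname{Min}(g)$ and $y\notin\operatorname{Min}(g)$. Its *type*, in $\mathbb Z/2$, is that of $x$. Every such $g$ has an exit, and a hyperbolic element has exits of both types. If $(x,y)$ is an exit and $B=T(x,y)$, then
$$\operatorname{Min}(g)\subset B^c,\qquad gB\cap B=\emptyset. \tag{2.1}$$

**Lemma 2.2.** *Let $S$ be type-preserving and locally $\infty$-transitive. Let $g,h\in S$ have exits of types $i,j$. For every $d\ge1$ with $d\equiv i-j\pmod2$, there is $g'\in g^S$ such that $\operatorname{Min}(g')$ and $\operatorname{Min}(h)$ are at distance $d$.*

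*Proof.* Extend the exit of $h$ to a path $p=(x_0,\dots,x_d)$. Conjugate $g$ so that $(x_d,x_{d-1})$ is an exit. Then $x_0\in\operatorname{Min}(h)\subset p^-$ and $x_d\in\operatorname{Min}(g')\subset p^+$. ∎

## 3. The sharp constant

In the next two lemmas, $G$ and $S=G^+$ are as in Theorem A, and every $G_v$ is 2-transitive on the neighbours of $v$. Note that $S$ preserves types.

**Lemma 3.1.** *$S$ is locally $\infty$-transitive.*

*Proof.* Given two forward extensions of $p$ by one edge, some $g\in G$ fixes the last edge of $p$ and maps one new edge to the other. By (P), the automorphism equal to $g$ on $p^+$ and trivial elsewhere lies in $G$. It fixes $p$, so it lies in $S_p$. ∎

Since $G$ need not be closed, we cannot assume that hyperbolic elements of equal length are conjugate. The next lemma replaces that property.

**Lemma 3.2.** *Let $a,b,t\in S$ be hyperbolic. Suppose $\ell(b)=\ell(t)$ and the axes of $a$ and $b$ have no common end. Then $ab\in a^St^S$.*

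*Proof.* By [T, Lemma 4.3], property (P) implies that if $c\in S$ is hyperbolic with axis $L$, then every $k\in G_L$ equals $[x,c]$ for some $x\in G_L\le S$. Hence
$$kc,\ ck\in c^S\qquad(k\in G_L). \tag{3.1}$$

Choose a path $q$ on the oriented axis of $b$, so long that $q^-$ and $q^+$ miss the axis of $a$. By Lemma 3.1 there is $c\in t^S$ whose oriented axis contains the smallest path containing $b^{-1}q$ and $q$. Then $k=bc^{-1}$ fixes $q$.

By (P), $k=k'k''$ with $k',k''\in S_q$, where $k'$ is supported in $q^-\cup q^+$ and $k''$ is trivial there. So $k'$ fixes the axis of $a$. Also $k''$ fixes the axis of $c$, which lies in $q^-\cup q\cup q^+$. By (3.1),
$$ab=(ak')(k''c)\in a^St^S.\qquad∎$$

**Lemma 3.3.** *In a type-preserving group, let $g\ne1$ be elliptic with all exits of type $i$. Let $h$ fix exactly one vertex $v$, of type $i+1$. Then $\|h\|_g\ge4$.*

*Proof.* Let $E$ consist of $1$ and the conjugates of $g^{\pm1}$. The fixed trees of two elements of $E$ either meet or are at even distance. So by (F2),
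$$\ell(xy)\equiv0\pmod4\qquad(x,y\in E).$$
If $x\in E$ moves $v$, its fixed tree is at odd distance from $v$. Then $\ell(x^{-1}h)=\ell(hx^{-1})\equiv2\pmod4$.

Suppose $h=g_1g_2g_3$ with all $g_j\in E$. The equations $g_1^{-1}h=g_2g_3$ and $hg_3^{-1}=g_1g_2$ force $g_1$ and $g_3$ to fix $v$. Hence $g_2$ fixes $v$ too. No $g_j$ has an exit at $v$, so all three fix every neighbour of $v$. Then so does $h$, a contradiction. ∎

### Proof of Theorem A

If $S$ is boundedly simple, it is locally $\infty$-transitive by (F5) and Lemma 2.1. Hence every $G_v$ is 2-transitive on neighbours.

Conversely, assume this 2-transitivity, and let $1\ne h\in S$. By Lemma 2.2 and (F2), $C_1C_2$ contains a hyperbolic element $a_0$. Likewise, $C_3C_4$ contains hyperbolic elements of every sufficiently large length in some even residue class modulo 4.

As $a_0$ has exits of both types, for every $d\ge1$ it has a conjugate $a$ whose axis is at distance $d$ from $\operatorname{Min}(h)$. The element $b=a^{-1}h$ has length $\ell(a_0)+\ell(h)+2d$. Choose $d$ so that this equals $\ell(t)$ for some $t\in C_3C_4$.

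A common end of the axes of $a$ and $b$ would be fixed by $h$. By (F3) it would be an end of both $\operatorname{Min}(a)$ and $\operatorname{Min}(h)$, which are disjoint. So Lemma 3.2 applies, and
$$h=ab\in a^St^S\subset C_1C_2C_3C_4.$$
This proves (1) and (2).

In $\operatorname{Aut}^+(T_{n,m})$, each vertex is the only fixed vertex of some element. Lemma 3.3 therefore gives $w\ge4$. Finally, let $H$ be geometrically dense on a locally finite tree, with $w(H)<\infty$. It is infinite and simple, hence type-preserving. By Lemma 2.1, each $H_v$ is transitive on the neighbours of $v$. A finite transitive permutation group of degree greater than 1 contains a derangement, so some element of $H$ fixes only $v$. Lemma 3.3 applies again. ∎

### Proof of Theorem B

Let $S=\operatorname{Aut}^+(T_{n,m})$ and $C=g^S$. Since $S$ is transitive on oriented lines, (3.1) shows that hyperbolic elements of equal length are conjugate.

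*Suppose $g$ is hyperbolic, of length $\ell$.* Clearly $w(g)>1$. Let $h$ fix a vertex $v$. Choose distinct neighbours $y,y'$ of $v$ with $hy\ne y'$, and choose $a\in C$ whose oriented axis contains $(y,v,y')$. By (F1) at $v$, the element $a^{-1}h$ has length $\ell$. So $h\in C^2$.

It remains to realize every positive even length in $C^2$. Lengths greater than $2\ell$ come from Lemma 2.2 and (F2), and $2\ell$ comes from $g^2$. For $1\le\delta<\ell$, choose $a,b\in C$ whose axes meet exactly in a segment $[x,y]$ of length $\delta$, with $b$ translating from $x$ towards $y$ and $a$ in the opposite direction. Then (F1) at $b^{-1}y$ gives $\ell(ab)=2\ell-2\delta$. Hence $C^2=S$.

*Suppose $g$ is elliptic with exits of both types.* By Lemma 2.2 and (F2), $C^2$ contains all hyperbolic elements. For the same reason, for each $h\ne1$ there is $g'\in C$ with $g'^{-1}h$ hyperbolic. So $w(g)\le3$.

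Fix $v$, and let $\sigma:S_v\to\{\pm1\}^{\mathbb N}$ be the homomorphism recording the signs of the permutations of the spheres about $v$. If $sgs^{-1}$ fixes $v$, its image under $\sigma$ depends only on $s^{-1}v$. So $\sigma(C\cap S_v)$ is countable. If $h$ fixes only $v$ and $\|h\|_g\le2$, then by (F2) the factors of $h$ fix $v$. Such $h$ therefore have only countably many images under $\sigma$. But an element fixing only $v$ can have arbitrary signs on the spheres of radius at least 2. Hence $w(g)=3$.

*Suppose all exits of $g$ have the same type.* Then $w(g)=4$ by Lemma 3.3 and Theorem A. ∎

## 4. Bounded fragmentation without independence

From now on $T$ is locally finite. A *support system* for $G$ is a family of nontrivial subgroups $R(A)\le G$, indexed by the half-trees, such that:

* $R(A)$ fixes $A^c$ pointwise;
* $R(A)\le R(B)$ whenever $A\subset B$;
* $gR(A)g^{-1}=R(gA)$ for all $g\in G$.

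**Theorem 4.1.** *Let $G$ be locally $\infty$-transitive with a support system $R$. Put $\Sigma=\bigcup_AR(A)$ and $S=\langle\Sigma\rangle$. Then $S=\Sigma^N$ for some $N$.*

For each sufficiently long path $p$ we construct a normal subgroup $J_p\trianglelefteq S_p$ contained in $\Sigma^2$. We then show that $S_p/J_p$ has finite conjugacy classes, that it is finitely generated, and finally that it is finite. Note that $S$ preserves types, being generated by elements that fix vertices.

### Step 1. Transitivity beyond long paths

Let $e$ be an oriented edge and $A=e^+$. The compact group $K=(\overline G)_e$ is transitive on $\partial A$, and $M=\overline{R(A)}$ is normal in $K$. We claim that the $M$-orbits in $\partial A$ are open.

As $M\ne1$, some orbit $M\xi\subset\partial A$ contains an end $\xi'\ne\xi$. Let $(x,y)$ be an edge of the line from $\xi$ to $\xi'$, oriented towards $\xi'$. Let $H\le\overline G$ be the pointwise stabilizer of the ray $[y,\xi)$. By local $\infty$-transitivity and compactness, $H$ is transitive on $\partial T(x,y)$.

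The compact subgroup $H\cap K$ has finite index in $H$. It therefore has finitely many orbits on $\partial T(x,y)$, all closed and hence all open. It fixes $\xi$ and normalizes $M$, so $M\xi$ contains the open set $(H\cap K)\xi'$. Thus $M\xi$ is open. Since $K$ permutes the $M$-orbits in $\partial A$ transitively, the claim follows.

By compactness there is $r\ge2$ such that $\partial p^+$ lies in one $M$-orbit whenever $p$ starts with $e$ and has length at least $r$. There are at most two $G$-orbits of oriented edges, so one $r$ works for all $e$. Call a path *long* if its length is at least $r$. For long $p$, put
$$Q_p^+=R((p^-)^c)\cap S_p,\qquad Q_p^-=R((p^+)^c)\cap S_p.$$
These are normal subgroups of $S_p$. An element of $M$ that maps one end of $p^+$ to another fixes $p$, and can be matched on any finite set by an element of $R(A)$. This proves:

> **(∗)** $Q_p^+$ fixes $p^-$ pointwise and is transitive on the forward extensions of $p$ of any given length. Symmetrically, $Q_p^-$ fixes $p^+$ pointwise and is transitive on the backward extensions of any given length.

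Any path of positive length can be extended backwards to a long one. So any two of its forward extensions of equal length are related by an element of $\Sigma$. In particular, $S$ is locally $\infty$-transitive.

If $v\ne v'$ have the same type, apply this to an edge that enters the midpoint of $[v,v']$ from outside $[v,v']$. We obtain $v'\in\Sigma v$. Hence
$$S=\Sigma S_v. \tag{4.1}$$

### Step 2. The groups $J_p$

For an end $\eta$ and a long path $p$, put
$$H_{p,\eta}=S_p\cap\bigcup_{A:\ \eta\notin\partial A}R(A).$$
The union is directed, so $H_{p,\eta}$ is a subgroup contained in $\Sigma$.

Let $\eta\in\partial p^-$ and $\xi\in\partial p^+$. Then $Q_p^+\le H_{p,\eta}$ and $Q_p^-\le H_{p,\xi}$. We claim that
$$J_p:=H_{p,\eta}H_{p,\xi}\subset\Sigma^2 \tag{4.2}$$
is a normal subgroup of $S_p$, independent of $\eta$ and $\xi$.

Let $\eta'\in\partial p^-$ and $x\in H_{p,\eta'}$, say $x\in R(A)$ with $\eta'\notin\partial A$. By (∗), the orbit $Q_p^-\eta$ is dense in $\partial p^-$. So $c\eta\notin\partial A$ for some $c\in Q_p^-$, and then $c^{-1}xc\in H_{p,\eta}$. Since $Q_p^-$ is normal in $S_p$, we get $x\in H_{p,\eta}Q_p^-$.

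Thus the subgroup $H_{p,\eta}Q_p^-$ is independent of $\eta\in\partial p^-$, and is therefore normal in $S_p$. The symmetric statement holds for $Q_p^+H_{p,\xi}$. The product of these two normal subgroups is
$$H_{p,\eta}Q_p^-Q_p^+H_{p,\xi}=H_{p,\eta}Q_p^+Q_p^-H_{p,\xi}=H_{p,\eta}H_{p,\xi}.$$
This proves the claim.

Clearly $J_{sp}=sJ_ps^{-1}$ for $s\in S$. Also, **every element of $\Sigma$ lies in some $J_p$ with $p$ of length $r$**: for an element of $R(A)$, choose $p$ with $p\cup p^+\subset A^c$.

Next, if the long path $p$ is a subpath of $q$, then
$$S_p=J_pS_q,\qquad J_q=J_p\cap S_q. \tag{4.3}$$
For the first equality, let $s\in S_p$. By (∗), some element of $Q_p^+Q_p^-\le J_p$ maps $q$ to $sq$.

For the second, use ends $\eta\in\partial q^-$ and $\xi\in\partial q^+$ to describe both $J_p$ and $J_q$. The inclusion $J_q\le J_p\cap S_q$ is then clear. Conversely, suppose $xy\in S_q$ with $x\in H_{p,\eta}$ and $y\in H_{p,\xi}$. Since $x$ fixes $p$ and $\eta$, it fixes the part of $q$ before $p$. Similarly, $y$ fixes the part after $p$. As $xy$ fixes $q$, both $x$ and $y$ fix all of $q$. So $xy\in J_q$.

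### Step 3. The graph of paths

Let $\Delta$ be the graph whose vertices are the paths of length $r$ and whose edges are the paths of length $r+1$. Each edge runs from its initial subpath to its terminal subpath. This graph is locally finite. We show that it is connected.

Fix an oriented edge $e$ of $T$. A vertex of $\Delta$ containing $e$ can be slid until $e$ is its first edge, or until $e$ is its last edge. A path ending with $e$ and a path starting with $e$ are subpaths of a single path. So all vertices of $\Delta$ containing $e$ lie in one component $c(e)$. As $r\ge2$, we have $c(x,y)=c(y,z)$ whenever $x\ne z$. For distinct neighbours $x,x',x''$ of $y$ this gives
$$c(x,y)=c(y,x')=c(x'',y)=c(y,x).$$
Thus $c$ is constant, and $\Delta$ is connected.

The map $\Delta\to T$ sending a path to its origin is onto and 1-Lipschitz. Pairs of paths with equal or adjacent origins form finitely many $S$-orbits, so they are at bounded distance in $\Delta$. Hence this map is a quasi-isometry. Coarse simple connectedness is a quasi-isometry invariant [CH, §6.A]. So there is $D$ such that **$\pi_1(\Delta)$ is generated by conjugates of closed walks of length at most $D$.**

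### Step 4. Commutation modulo $J_p$

By (4.3) and the connectedness of $\Delta$, for any two long paths $p,q$ there is a finite set $Z\subset T$ with
$$J_p\cap S_Z=J_q\cap S_Z. \tag{4.4}$$
We claim that, for every $s\in S$ and every long $p$, there is a finite set $Y\supset p$ such that
$$sxs^{-1}\in xJ_p\qquad\text{for all }x\in S_Y. \tag{4.5}$$

For fixed $s$, this assertion does not depend on $p$. Indeed, $x^{-1}sxs^{-1}\in S_Z$ as soon as $Y\supset Z\cup s^{-1}Z$, so (4.4) applies. The assertion holds for $s\in\Sigma$, because $s$ lies in some $J_q$, which is normal in $S_q$. If it holds for $s$ and $s'$ with sets $Y$ and $Y'$, then it holds for $ss'$ with $Y'\cup s'^{-1}Y$. Since $\Sigma=\Sigma^{-1}$ generates $S$, the claim follows.

By local $\infty$-transitivity and (F1), $S$ contains a hyperbolic element $t$ of length 2. Write its axis as $(z_i)_{i\in\mathbb Z}$, with $tz_i=z_{i+2}$. By (4.3), inclusions identify all the groups $S_p/J_p$, for long paths $p$ on the oriented axis, with one group $\Lambda$. So we have surjections
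$$\pi_p:S_p\to\Lambda,\qquad \ker\pi_p=J_p,\qquad \pi_q=\pi_p|_{S_q}\ \text{ for }p\subset q.$$
Conjugation by $t$ induces $\alpha\in\operatorname{Aut}(\Lambda)$, given by $\alpha(\pi_p(x))=\pi_{tp}(txt^{-1})$.

For finite $Y\supset p$, the group $S_Y$ has finite index in $S_p$. So (4.5), applied to $s\in S_p$, shows that **all conjugacy classes of $\Lambda$ are finite**.

Now apply (4.5) to $s=t$, enlarging $Y$ to contain $t^{-1}p$. For $x\in S_Y$, the element $txt^{-1}$ fixes the smallest path containing $p$ and $tp$. Hence
$$\alpha(\pi_p(x))=\pi_p(txt^{-1})=\pi_p(x).$$
So the fixed subgroup of $\alpha$ has finite index in $\Lambda$.

Given $\lambda\in\Lambda$, it follows that $\alpha^m(\lambda)=\lambda\mu$ for some $m\ge1$ and some $\mu$ fixed by $\alpha$. Then $\alpha^{j+m}(\lambda)=\alpha^j(\lambda)\mu$ for all $j\in\mathbb Z$. So the $\alpha$-orbit of $\lambda$ generates a finitely generated group. Since conjugacy classes are finite, we conclude:

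> **(∗∗)** Every finite subset of $\Lambda$ lies in a finitely generated, $\alpha$-invariant, normal subgroup.

### Step 5. $\Lambda$ is finitely generated

Let $\Theta\trianglelefteq\Lambda$ be $\alpha$-invariant. For long paths $p$ on the oriented axis, put $N_p=\pi_p^{-1}(\Theta)$. Then $N_{tp}=tN_pt^{-1}$. For $p\subset q$ we have $N_q=N_p\cap S_q$ and $S_p=N_pS_q$. So the natural map of coset spaces
$$N_p/N_q\longrightarrow S_p/S_q \tag{4.6}$$
is a bijection.

Put $p_i=(z_i,\dots,z_{i+r})$ and $q_i=(z_i,\dots,z_{i+r+1})$. Define a graph $\Delta_\Theta$ with vertex set $S/N_{p_0}\sqcup S/N_{p_1}$ and edge set $S/N_{q_0}\sqcup S/N_{q_1}$, where:

* the edge $sN_{q_0}$ runs from $sN_{p_0}$ to $sN_{p_1}$;
* the edge $sN_{q_1}$ runs from $sN_{p_1}$ to $stN_{p_0}$.

The second rule is well defined because $N_{q_1}\le N_{p_2}=tN_{p_0}t^{-1}$. Since $S$ has exactly two orbits on paths of each length, $\Delta_\Lambda=\Delta$.

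The natural $S$-equivariant map $\Delta_\Theta\to\Delta$ is a covering. Indeed, (4.6) says precisely that it is bijective on the edges leaving each vertex and on the edges entering each vertex. It has $[\Lambda:\Theta]$ sheets.

This covering is connected. If $p$ is a vertex of $\Delta$, then $J_p$ fixes the fibre over $p$ pointwise. Each component of $\Delta_\Theta$ meets that fibre, so $J_p$ preserves each component. The groups $J_p$ generate $S$, so $S$ preserves each component. But $S$ is transitive on $S/N_{p_0}$, which meets every component.

There are finitely many closed walks $\gamma$ in $\Delta$ of length at most $D$ based at $p_i$, with $i\in\{0,1\}$. The lift of $\gamma$ to $\Delta_{\{1\}}$ starting at $J_{p_i}$ ends at $x_\gamma J_{p_i}$ for some $x_\gamma\in S_{p_i}$. By (∗∗), choose $\Theta$ finitely generated and containing all the elements $\pi_{p_i}(x_\gamma)$.

The lifts of these walks to $\Delta_\Theta$ starting at $N_{p_i}$ are then closed. By equivariance, every lift of every closed walk of length at most $D$ is closed. By Step 3 the covering has trivial monodromy. Being connected, it has one sheet. So $\Lambda=\Theta$ is finitely generated.

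### Step 6. $\Lambda$ is finite

We use two elementary facts. First, homomorphisms to $\mathbb Q$ that agree on a subgroup of finite index are equal. Second, if $H_0\trianglelefteq H$ has finite index, every $H$-invariant homomorphism $H_0\to\mathbb Q$ extends to $H$: divide its transfer by the index.

Suppose $\Lambda$ is infinite. It is finitely generated with finite conjugacy classes, so its centre has finite index. The centre is thus an infinite finitely generated abelian group. By the second fact there is a nonzero homomorphism $\Lambda\to\mathbb Q$. Pull it back to $\varphi:S_p\to\mathbb Q$, where $p=p_0$. Then $\varphi(J_p)=0$.

Let $v$ be a vertex, and $Y_0$ a ball about $v$ containing $p$. The map $\varphi$ is invariant under conjugation by $S_{Y_0}\le S_p$. Apply (4.5) to a finite set of coset representatives of $S_{Y_0}$ in $S_v$. This gives a ball $Y\supset Y_0$ about $v$ such that $\varphi|_{S_Y}$ is $S_v$-invariant. Hence $\varphi|_{S_Y}$ extends to a homomorphism $\tau_v:S_v\to\mathbb Q$.

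For an edge $e=(v,v')$, the maps $\tau_v$ and $\tau_{v'}$ agree on a finite-index subgroup of $S_e$, and so on $S_e$. The group $S$ is edge-transitive and type-preserving, so $S=S_v*_{S_e}S_{v'}$ [S, I.4.1]. We obtain a homomorphism $\tau:S\to\mathbb Q$ that agrees with $\varphi$ on $S_Y$, and hence on $S_p$.

By (4.4), $\tau$ vanishes on a finite-index subgroup of each $J_q$, and hence on $J_q$. These groups generate $S$, so $\tau=0$. This contradicts $\varphi\ne0$. Therefore
$$[S_p:J_p]<\infty. \tag{4.7}$$

Finally, let $v$ be a vertex of $p$. By (4.7), $S_v=FJ_p$ for a finite set $F$, and $F\subset\Sigma^k$ for some $k$. By (4.1) and (4.2), $S=\Sigma FJ_p=\Sigma^{k+3}$. This proves Theorem 4.1. ∎

## 5. Proof of Theorem C

Let $\operatorname{rist}(A)$ be the group of elements of $G$ supported in the half-tree $A$. By (F5) and micro-support, it is nontrivial for every $A$.

It is also nonabelian. Given $1\ne x\in\operatorname{rist}(A)$, (2.1) provides a half-tree $B$ with $xB\cap B=\emptyset$, and necessarily $B\subset A$. Then $x$ commutes with no nontrivial element of $\operatorname{rist}(B)$.

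Hence $R(A)=[\operatorname{rist}(A),\operatorname{rist}(A)]$ is a support system. Define $\Sigma$ and $S$ as in Theorem 4.1. The group $S$ is normal in $G$, so it is geometrically dense.

The next lemma uses the displacement method of Burago, Ivanov and Polterovich [BIP]; see also [GG, §2].

**Lemma 5.1.** *Let $1\ne g\in G$ preserve types. Every element of $\Sigma$ is a product of at most eight $S$-conjugates of $g^{\pm1}$.*

*Proof.* Let $B$ be a half-tree as in (2.1).

First we show that four conjugates suffice for a commutator $[a,b]$ with $a,b\in\operatorname{rist}(A)$, for any half-tree $A$. Choose a hyperbolic $u\in S$ with axis in $A^c$. Put $a'=[a,u]$ and $b'=[b,u^2]$, both in $S$. By (F4), $[a',b']=[a,b]$, and $a',b'$ are supported in a common half-tree $A_1$.

Since $S$ can map $A_1$ into $B$, some $g'\in g^S$ satisfies $g'A_1\cap A_1=\emptyset$. Then $g'b'^{-1}g'^{-1}$ commutes with $a'$ and $b'$. So
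$$[a,b]=[a',[b',g']],$$
which is a product of four $S$-conjugates of $g^{\pm1}$.

Now let $f=c_1\cdots c_k\in R(A)$, with each $c_i$ a commutator in $\operatorname{rist}(A)$. Choose $s\in S$ with $sB^c\subset B$. By (F2), $g\cdot sgs^{-1}$ is hyperbolic. By (2.1) and (F5), it has an $S$-conjugate $t$ with axis in $A^c$. Put
$$c=\prod_{i=1}^{k}t^ic_it^{-i},\qquad \gamma=\prod_{i=0}^{k-1}t^i(c_{i+1}\cdots c_k)t^{-i}\in S.$$
Comparing both sides on each of the disjoint half-trees $t^iA$ gives $f=c\,[\gamma,t]$.

By (F4), $c$ is a single commutator of elements supported in one half-tree, so it needs at most four conjugates. The element $[\gamma,t]$ is a product of two $S$-conjugates of $t^{\pm1}$, so it also needs at most four. ∎

Every nontrivial normal subgroup of $G$ is infinite by (F5), so it contains a nontrivial type-preserving element. By Lemma 5.1 it contains $S$. The same lemma shows that $S$ is simple.

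Lemma 2.1 gives (1)$\Rightarrow$(2)$\Rightarrow$(3). If (3) holds, Theorem 4.1 gives $S=\Sigma^N$, and Lemma 5.1 gives $w(S)\le8N$. ∎

## 6. Proof of Theorem D

Let $G$ be closed. For hyperbolic $t\in G$, let
$$\operatorname{con}(t)=\{u\in G: t^nut^{-n}\to1\text{ as }n\to+\infty\}.$$
Each $u\in\operatorname{con}(t)$ fixes a ray of the axis tending to the repelling end. The following use of contraction groups is in the spirit of Caprace, Reid and Willis [CRW].

**Lemma 6.1.** *Let $V\le G$ be the pointwise stabilizer of a ray of the axis of $t$ tending to the repelling end. Every element of $\overline{V\cap\operatorname{con}(t)}$ equals $[x,t]$ for some $x\in V$.*

*Proof.* The group $V$ is compact, and $tVt^{-1}\le V$. For $u\in V\cap\operatorname{con}(t)$, the product
$$x=u\,(tut^{-1})\,(t^2ut^{-2})\cdots$$
converges in $V$, since every vertex is fixed by all but finitely many factors. It satisfies $x=u\,txt^{-1}$, that is, $u=[x,t]$. The set $\{[x,t]:x\in V\}$ is compact, so it contains the closure of $V\cap\operatorname{con}(t)$. ∎

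### Proof of (2)

The normal subgroup $S$ of Theorem C is boundedly simple. Since $G$ is topologically simple, it suffices to show that $S$ is closed.

Take $t\in S$ and $p=p_0$ as in Section 4, and let $\eta,\xi$ be the repelling and attracting ends of $t$. An element of $H_{p,\eta}$ fixes a half-tree having $\eta$ as an end, so it lies in $\operatorname{con}(t)$. It also fixes the ray $[z_0,\eta)$. By Lemma 6.1 and normality of $S$,
$$\overline{H_{p,\eta}}\subset\{[x,t]:x\in G\}\subset S.$$
Using $t^{-1}$, we likewise get $\overline{H_{p,\xi}}\subset S$.

Hence $\overline{J_p}=\overline{H_{p,\eta}}\;\overline{H_{p,\xi}}$ is a compact subgroup of $S_p$. It has finite index by (4.7). So $S_p=S\cap G_p$ is compact. As $G_p$ is open in $G$, the subgroup $S$ is closed. ∎

### Proof of (1)

Necessity follows from Lemma 2.1. Conversely, let $G$ be simple and 2-transitive on $\partial T$. It is then type-preserving and locally $\infty$-transitive. Fix a hyperbolic $t\in G$ of length 2, with axis $L$.

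We first show that $\operatorname{con}(t)\ne1$. Let $P$ be the group of $x\in G$ for which $\{t^nxt^{-n}:n\ge0\}$ is relatively compact, and define $P_0$ in the same way with $n\in\mathbb Z$. Baumgartner and Willis [BW, Corollary 3.17] proved that $P=P_0\operatorname{con}(t)$ in any metrizable, totally disconnected, locally compact group. The group $P_0$ fixes both ends of $L$. The group $P$ contains the group $V$ of Lemma 6.1, which moves the attracting end, by local $\infty$-transitivity and compactness. So $P\ne P_0$, and we may fix $1\ne u\in\operatorname{con}(t)$.

Let $g\ne1$. By Lemma 2.2 and (F2), there is a hyperbolic $h$ with $\|h\|_g\le2$. By 2-transitivity we may conjugate $h$ to have the same oriented axis as $t$. Then, for some $k\ge1$ and all $n\ge0$, we have $h^n=m_nt^{kn}$ with $m_n\in G_L$. The elements $m_n$ preserve every ball centred on $L$, so $u\in\operatorname{con}(h)$. By Lemma 6.1, $u=[x,h]$ for some $x\in G$. Therefore
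$$\|u\|_g\le4\qquad\text{for every }g\ne1.$$

It remains to show that $w(u)<\infty$. The set $X=\{1\}\cup u^G\cup(u^{-1})^G$ is $\sigma$-compact, and $G=\bigcup_nX^n$ by simplicity. By Baire's theorem, some $X^n$ has nonempty interior. Finitely many translates of it cover any compact set, so $\|\cdot\|_u$ is bounded on compact sets. Vertex stabilizers are compact and form at most two conjugacy classes, so $\|\cdot\|_u$ is bounded on the set of elliptic elements.

Every $y\in G$ is a product of two elliptic elements, because some element fixing the midpoint of $[v,yv]$ maps $yv$ to $v$. Thus $w(u)<\infty$, and $w(G)\le4w(u)<\infty$. ∎
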